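\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{times}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\plov}{\operatorname{plov}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[A short proof of the upper bound for $\plov$]{A short proof of the upper bound for polynomial volume growth of automorphisms of zero entropy}
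\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a $d$-dimensional normal projective variety $X$, in any characteristic, whose action on $\mathsf{N}^1(X)_\mathbf{R}$ is quasi-unipotent with largest Jordan block of size $k+1$.
Using restricted partitions and representations of $\mathfrak{sl}_2(\mathbf{C})$, Hu and Jiang proved that the polynomial volume growth of $f$ satisfies
\[
\mathrm{plov}(f)\le (k/2+1)d.
\]
We derive this inequality from a single substitution in a polynomial, with no partitions, representation theory, or induction.
The same polynomial gives a short proof of their inequality $k\le 2(d-1)$, and hence of the bound $\mathrm{plov}(f)\le d^2$.
\end{abstract}

\maketitle

\section{Introduction}

The orbit segments of length $n$ of an automorphism $f$ of a smooth complex projective variety $X$ form a subvariety
\[
\Gamma_n\coloneqq\{(x,f(x),\dots,f^{n-1}(x)) : x\in X\}\subset X^n,
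\]
called the \emph{iterated graph}.
By the theorems of Gromov \cite{Gromov03} and Yomdin \cite{Yomdin87}, the exponential growth rate of its volume is the topological entropy of $f$.
When the entropy vanishes, this volume and the degrees of the iterates of $f$ grow only polynomially, and one asks how large the exponents can be (see \cite{CPR21,DLOZ22,LOZ,HJ24}).

The question makes sense over any algebraically closed field $\bk$.
In what follows, $X$ is a normal projective variety of dimension $d\ge1$ over $\bk$, equipped with an ample Cartier divisor $H$ and an automorphism $f$.
We write $\N^1(X)_\bR$ for the real N\'eron--Severi space and identify divisors with their classes in it.
We say that $f$ has \emph{zero entropy} if $f^*|_{\N^1(X)_\bR}$ is \emph{quasi-unipotent}, that is, if some positive power of it is unipotent.

\subsection{Polynomial volume growth}

With respect to the polarization of $X^n$ induced by $H$, the volume of the iterated graph is
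\begin{equation}\label{eq:vol}
\Vol(\Gamma_n)=\Bigg(\sum_{m=0}^{n-1}(f^m)^*H\Bigg)^d.
\end{equation}
The \emph{polynomial volume growth} of Cantat and Paris-Romaskevich \cite{CPR21} is the number
\[
\plov(f)\coloneqq\limsup_{n\to\infty}\frac{\log\Vol(\Gamma_n)}{\log n}.
\]
Keeler \cite{Keeler00} had bounded it earlier, in the form of the Gelfand--Kirillov dimension of a twisted homogeneous coordinate ring.
Lin, Oguiso, and Zhang \cite{LOZ} pointed out this connection and sharpened his estimate.
Our purpose is to give an elementary proof of the following stronger bound, which is the main theorem of Hu and Jiang \cite{HJ24}.

\begin{theorem}[{\cite[Theorem~1.1]{HJ24}}]\label{thm:plov}
Let $f$ be an automorphism of zero entropy of a $d$-dimensional normal projective variety $X$ over $\bk$.
If the largest Jordan block of $f^*|_{\N^1(X)_\bR}$ has size $k+1$, then
\[
\plov(f)\le(k/2+1)d.
\]
\end{theorem}

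Since $k\le 2(d-1)$ by Theorem~\ref{thm:positivity} below, one obtains a bound that depends on the dimension alone.

\begin{corollary}[{\cite[Corollary~1.2]{HJ24}}]\label{cor:plov}
In the situation of Theorem~\ref{thm:plov}, one has $\plov(f)\le d^2$.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:plov} in \cite{HJ24} uses a descending induction to produce linear systems for intersection numbers indexed by restricted partitions.
The matrices of these systems are identified with the lowering operator on a symmetric power of an irreducible $\mathfrak{sl}_2(\bC)$-module, and the hard Lefschetz property of that module shows that they have full rank.
Later, Hu and Jiang introduced the \emph{dynamical intersection polynomial} $\Phi$ to bound $\plov(f)$ from below, and showed that $\plov(f)=d+\deg\Phi$ \cite{HJ26a}.
In \cite{HJ26b}, they combined its translation invariance with the Hodge index theorem, Tur\'an-type estimates, and a maximum principle, obtaining among other results a second proof of Corollary~\ref{cor:plov}.
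Both papers refer to \cite{HJ24} for Theorem~\ref{thm:plov}, and we know of no other proof of it.
\end{remark}

\begin{remark}\label{rmk:idea}
Our argument runs as follows.
For unipotent $f^*$, the polynomial $\Phi$ interpolates the numbers $(f^{m_1})^*H\cdots(f^{m_d})^*H$, so that $\Vol(\Gamma_n)=O(n^{d+w})$ with $w=\deg\Phi$.
It has degree at most $k$ in each variable and depends only on the differences of the variables.
If $P$ is its top homogeneous part and $P(u_1,\dots,u_d)\ne0$, then
\[
\prod_{i=1}^d(s-u_i)^k\cdot P\Big(\frac1{s-u_1},\dots,\frac1{s-u_d}\Big)
\]
is a nonzero polynomial in $s$ of degree $kd-2w$.
A degree is nonnegative, so $w\le kd/2$.

We take $\Phi$ from \cite{HJ26a}, and the substitution from nineteenth-century invariant theory (see Remark~\ref{rmk:classical}).
Our contribution is the observation that together they prove Theorem~\ref{thm:plov}.
\end{remark}

\subsection{Polynomial growth of degrees}

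The integer $k$ also governs the growth of the degrees $\deg_1(f^n)\coloneqq(f^n)^*H\cdot H^{d-1}$.
The inequality $k\le2(d-1)$ is due to Dinh, Lin, Oguiso, and Zhang \cite{DLOZ22} for compact K\"ahler manifolds, and to Hu and Jiang \cite{HJ24} in arbitrary characteristic; see \cite{HJ26b} for an extension to all codimensions.
In \cite{HJ24} it comes from the following positivity theorem, which we reprove by examining the leading coefficients of $\Phi$.

\begin{theorem}[{cf.~\cite[Theorem~1.5]{HJ24}}]\label{thm:positivity}
Assume that $f^*|_{\N^1(X)_\bR}=\id+N$, where $N^k\neq0$ and $N^{k+1}=0$.
Then there are integers $k=a_1\ge a_2\ge\dots\ge a_d=0$ such that, for $1\le i\le d-1$,
\[
a_i-a_{i+1}\in\{0,2\}
\quad\text{and}\quad
N^{a_1}H\cdots N^{a_i}H\cdot H^{d-i}>0.
\]
\end{theorem}

The exponent $t_j$ in the formulation of \cite{HJ24} is the number of indices $i$ with $a_i=2j$.

\begin{corollary}[{cf.~\cite[Corollary~1.6]{HJ24}}]\label{cor:degree}
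In the situation of Theorem~\ref{thm:plov}, the integer $k$ is even and at most $2(d-1)$.
In particular, $\deg_1(f^n)=O(n^{2(d-1)})$.
\end{corollary}

We define $\Phi$ in \S\ref{sec:prel} and prove Theorem~\ref{thm:positivity} and Corollary~\ref{cor:degree} in \S\ref{sec:degree}.
The substitution of Remark~\ref{rmk:idea} is carried out in \S\ref{sec:translation} and applied in \S\ref{sec:plov}.
The whole proof of Theorem~\ref{thm:plov} consists of Lemma~\ref{lemma:Phi}, Proposition~\ref{prop:half}, and one paragraph of \S\ref{subsec:proofs}.
It is independent of \S\ref{subsec:Hodge} and \S\ref{sec:degree}.

\section{Preliminaries}\label{sec:prel}

In this section we assume that $f^*|_{\N^1(X)_\bR}=\id+N$, with $N^k\ne0$ and $N^{k+1}=0$.

\subsection{The dynamical intersection polynomial}

We write $\deg P$ for the total degree of a polynomial $P\in\bR[x_1,\dots,x_d]$, and call $P$ \emph{translation invariant} if
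\begin{equation}\label{eq:translation}
P(x_1+c,\dots,x_d+c)=P(x_1,\dots,x_d)\quad\text{in }\bR[x_1,\dots,x_d,c].
\end{equation}
Put $H(x)\coloneqq\sum_{j=0}^k\binom xjN^jH$.
By the binomial formula, $H(m)=(f^m)^*H$ for every $m\in\bZ$.
The dynamical intersection polynomial of \cite{HJ26a} is the intersection product
\[
\Phi(x_1,\dots,x_d)=\Phi_{f,H}(x_1,\dots,x_d)\coloneqq H(x_1)\cdots H(x_d)\in\bR[x_1,\dots,x_d].
\]

\begin{lemma}[{cf.~\cite{HJ26a,HJ26b}}]\label{lemma:Phi}
The polynomial $\Phi$ is symmetric, of degree at most $k$ in each variable, positive on $\bZ^d$, and translation invariant.
\end{lemma}

\begin{proof}
The first two properties are clear from the definition, and the third holds because $H(m)$ is ample for $m\in\bZ$.
For $c\in\bZ$, the automorphism $f^c$ preserves intersection numbers.
So the two sides of \eqref{eq:translation} for $\Phi$ agree on $\bZ^{d+1}$, and hence as polynomials.
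\end{proof}

\subsection{The Hodge index theorem}\label{subsec:Hodge}

For Theorem~\ref{thm:positivity} we need the Hodge index theorem in the following form (see \cite[Expos\'e~XIII, Corollaire~7.4]{SGA6} and \cite[Proposition~2.9]{Hu20}).
If $d\ge2$ and $H_1,\dots,H_{d-2}$ are ample divisors, then the bilinear form
\[
(D,D')\longmapsto D\cdot D'\cdot H_1\cdots H_{d-2}
\]
on $\N^1(X)_\bR$ is nondegenerate and has exactly one positive eigenvalue.

\begin{lemma}[{cf.~\cite[Lemma~4.4]{Keeler00}}]\label{lemma:top}
If $d\ge2$, then $N^kH\cdot H^{d-1}>0$.
\end{lemma}

\begin{proof}
A nonzero nef class $E$ satisfies $E\cdot H^{d-1}>0$, since otherwise the Hodge index theorem would give $E^2\cdot H^{d-2}<0$.
The operator $N^k=\lim_{m\to\infty}k!\,m^{-k}(f^m)^*$ preserves the nef cone.
As ample classes span $\N^1(X)_\bR$, there is an ample $D$ with $N^kD\ne0$.
Choose $c>0$ such that $cH-D$ is ample.
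Then $c\,N^kH\cdot H^{d-1}\ge N^kD\cdot H^{d-1}>0$.
\end{proof}

\section{An upper bound for the size of Jordan blocks}\label{sec:degree}

\subsection{Leading coefficients of admissible polynomials}

We single out the properties of $\Phi$ that are inherited by its leading coefficients.

\begin{definition}
A nonzero, symmetric, translation-invariant polynomial $P\in\bR[x_1,\dots,x_e]$ is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item\label{adm:pos} $P\ge0$ on $\bZ^e$;
\item\label{adm:Hodge} when $e\ge2$, for every $z\in\bZ^{e-2}$ the symmetric matrix $(c_{ij})$ defined by $P(x,y,z)=\sum c_{ij}x^iy^j$ has at most one positive eigenvalue.
\end{enumerate}
We denote by $\delta(P)$ the degree of $P$ in any one of its variables.
\end{definition}

The number $\delta(P)$ is even.
To see this, give the other variables integer values at which the leading coefficient does not vanish, and apply \ref{adm:pos}.

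\begin{proposition}\label{prop:drop}
Let $P$ be an admissible polynomial in $e\ge2$ variables, and let $A\in\bR[x_2,\dots,x_e]$ be its leading coefficient with respect to $x_1$.
Then $A$ is admissible and $\delta(P)-\delta(A)\in\{0,2\}$.
\end{proposition}

\begin{proof}
Put $a=\delta(P)$ and write $P=Ax_1^a+Bx_1^{a-1}+\cdots$, with $B=0$ if $a=0$.
Both $A$ and $B$ are symmetric.
Comparing the coefficients of $x_1^a$ and $x_1^{a-1}$ in \eqref{eq:translation}, we find that $A$ is translation invariant and that
\begin{equation}\label{eq:B}
B(x_2+c,\dots,x_e+c)=B-acA.
\end{equation}
By symmetry, $A=\lim_{n\to\infty}n^{-a}P(x_2,\dots,x_e,n)$ coefficientwise.
Conditions \ref{adm:pos} and \ref{adm:Hodge} pass to this limit, so $A$ is admissible.
Since $\delta(A)\le a$ and both numbers are even, it remains to rule out $\delta(A)<a-2$.

Assume that $\delta(A)<a-2$; in particular, $a>0$.
Fix $z\in\bZ^{e-2}$ and let $M=(c_{ij})_{0\le i,j\le a}$ be the matrix in \ref{adm:Hodge}.
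Its last two rows list the coefficients of $B(y,z)$ and $A(y,z)$.
Thus $c_{a,a}=c_{a,a-1}=c_{a,a-2}=0$, and
\[
P(x,x,z)=c_{a-1,a-1}\,x^{2a-2}+\text{terms of lower degree}.
\]
By \ref{adm:pos}, $c_{a-1,a-1}\ge0$.
The quadratic form of $M$ is therefore nonnegative on the plane spanned by the last two basis vectors.
By \ref{adm:Hodge}, this form can be written as $\ell_0^2-\sum_{j\ge1}\ell_j^2$ for some linear forms $\ell_j$, possibly zero.
Take $v\ne0$ in the plane with $\ell_0(v)=0$.
Then $\ell_j(v)=0$ for all $j$, and so $Mv=0$.
This says that $A(y,z)$ and $B(y,z)$ are linearly dependent in $\bR[y]$.

Consequently, $A\,\partial_{x_2}B-B\,\partial_{x_2}A$ vanishes on $\bR\times\bZ^{e-2}$, and hence identically.
By symmetry, all partial derivatives of the rational function $B/A$ vanish.
So $B$ is a constant multiple of $A$ and is translation invariant.
This contradicts \eqref{eq:B}, because $aA\ne0$.
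\end{proof}

\begin{remark}
Playing positivity on the diagonal against the Hodge index theorem is the idea of \cite[Theorem~3.2]{HJ24}, which builds on \cite{DS04,Zhang09,DLOZ22}.
Proposition~\ref{prop:drop} is a condensed form of that argument: working with polynomials removes the need for weak numerical equivalence and for cones of products of nef classes.
The use of the closed condition \ref{adm:Hodge} is borrowed from the theory of Lorentzian polynomials \cite{BH20}; see also \cite{HJ26b}.
\end{remark}

\subsection{Proofs of Theorem~\ref{thm:positivity} and Corollary~\ref{cor:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
If $d=1$, then $\N^1(X)_\bR$ is a line and $k=0$.
Let $d\ge2$, and write $H(x)=\sum_iD_ix^i$ with $D_i\in\N^1(X)_\bR$.
For $z\in\bZ^{d-2}$, the coefficients of $\Phi(x,y,z)$ form the Gram matrix
\[
\big(D_i\cdot D_j\cdot H(z_1)\cdots H(z_{d-2})\big)_{i,j}.
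\]
So $\Phi$ is admissible, by the Hodge index theorem and Lemma~\ref{lemma:Phi}.

Set $P_0=\Phi$, and for $1\le i\le d-1$ let $P_i$ be the leading coefficient of $P_{i-1}$ with respect to $x_i$.
By Proposition~\ref{prop:drop}, all the $P_i$ are admissible, and the integers $a_i\coloneqq\delta(P_{i-1})$ satisfy $a_i-a_{i+1}\in\{0,2\}$.
Lemma~\ref{lemma:top} gives $a_1=k$.
Also $a_d=0$, because a translation-invariant polynomial in one variable is constant.
Since $\binom xj$ has leading term $x^j/j!$, induction on $i$ gives
\[
a_1!\cdots a_i!\,P_i=N^{a_1}H\cdots N^{a_i}H\cdot H(x_{i+1})\cdots H(x_d).
\]

It remains to check that $P_i(0)>0$.
Choose $m\in\bZ^{d-i}$ with $P_i(m)>0$, and $c>0$ such that $cH-H(m_j)$ is ample for all $j$.
For all integers $n_1,\dots,n_i$ we then have
\[
\Phi(n_1,\dots,n_i,m)\le c^{d-i}\,\Phi(n_1,\dots,n_i,0).
\]
Divide by $n_1^{a_1}\cdots n_i^{a_i}$ and let $n_1,\dots,n_i$ tend to $+\infty$ one at a time, in this order.
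We get $0<P_i(m)\le c^{d-i}P_i(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Taking a positive power of an invertible real matrix does not change the sizes of its Jordan blocks.
So Theorem~\ref{thm:positivity}, applied to an iterate of $f$ acting unipotently, expresses $k$ as a sum of $d-1$ numbers from $\{0,2\}$.
The Jordan form of $f^*$ gives $\deg_1(f^n)=O(n^k)$.
\end{proof}

\section{Degree of translation-invariant polynomials}\label{sec:translation}

The following fact takes the place of the rank theorem \cite[Theorem~4.1]{HJ24} and of the induction in \cite[\S5.1]{HJ24}.

\begin{proposition}\label{prop:half}
Let $P\in\bR[x_1,\dots,x_d]$ be a nonzero translation-invariant polynomial of degree at most $k$ in each variable.
Then $\deg P\le kd/2$.
\end{proposition}

\begin{proof}
Put $w=\deg P$.
Taking the terms of degree $w$ in $(x_1,\dots,x_d,c)$ on both sides of \eqref{eq:translation}, we see that the top homogeneous part of $P$ is again translation invariant.
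So we may assume that $P$ is homogeneous.
Choose $u\in\bR^d$ with $P(u)\ne0$.
As $P$ has degree at most $k$ in each variable,
\[
G(s)\coloneqq\prod_{i=1}^d(s-u_i)^k\cdot P\Big(\frac1{s-u_1},\dots,\frac1{s-u_d}\Big)
\]
is a polynomial in $s$.
By translation invariance, we may subtract $1/s$ from every argument of $P$.
Since
\[
\frac1{s-u_i}-\frac1s=\frac1{s^2}\cdot\frac{u_i}{1-u_i/s},
\]
homogeneity gives
\[
\frac{G(s)}{s^{kd-2w}}=\prod_{i=1}^d(1-u_i/s)^k\cdot P\Big(\frac{u_1}{1-u_1/s},\dots,\frac{u_d}{1-u_d/s}\Big).
\]
The right-hand side tends to $P(u)\neq0$ as $s\to\infty$.
Hence $G$ is nonzero and $kd-2w=\deg G\ge0$.
\end{proof}

\begin{remark}\label{rmk:classical}
We claim no novelty for Proposition~\ref{prop:half} itself.
When $P$ is symmetric and homogeneous, it represents a semi-invariant of degree $k$ and weight $w$ of the binary form with roots $x_1,\dots,x_d$.
Passing from $P$ to $G$ is the classical way of forming the associated covariant, whose order is $kd-2w$.
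See \cite{Cayley56,BP81}, and \cite[\S4]{KR84} for a modern account of covariants in terms of roots.
\end{remark}

\section{The upper bound for polynomial volume growth}\label{sec:plov}

\subsection{Proofs of Theorem~\ref{thm:plov} and Corollary~\ref{cor:plov}}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:plov}]
Choose $q\ge1$ such that $g\coloneqq f^q$ acts unipotently on $\N^1(X)_\bR$.
The largest Jordan block of $g^*$ still has size $k+1$.
The divisor $L\coloneqq\sum_{j=0}^{q-1}(f^j)^*H$ is ample, so $\deg\Phi_{g,L}\le kd/2$ by Lemma~\ref{lemma:Phi} and Proposition~\ref{prop:half}.
Intersection numbers of ample divisors are positive, so the volume \eqref{eq:vol} increases with $n$.
Therefore
\[
\Vol(\Gamma_n)\le\Vol(\Gamma_{qn})
=\Bigg(\sum_{m=0}^{n-1}(g^m)^*L\Bigg)^d
=\sum_{0\le m_1,\dots,m_d<n}\Phi_{g,L}(m_1,\dots,m_d).
\]
The last sum has $n^d$ terms, which are uniformly $O(n^{kd/2})$.
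Thus $\plov(f)\le d+kd/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plov}]
Corollary~\ref{cor:degree} gives $k/2+1\le d$; now apply Theorem~\ref{thm:plov}.
\end{proof}

\subsection{Further remarks and an example}

The proof in \cite{HJ24} establishes a vanishing statement for intersection numbers along the way \cite[Claim~5.1]{HJ24}.
Our argument recovers it, and allows the divisors to be different.

\begin{proposition}
Assume that $f^*|_{\N^1(X)_\bR}=\id+N$ is unipotent.
Let $D_1,\dots,D_d\in\N^1(X)_\bR$ satisfy $N^{k_i+1}D_i=0$ for some integers $k_i\ge0$.
Then
\[
N^{j_1}D_1\cdots N^{j_d}D_d=0
\quad\text{whenever}\quad
j_1+\dots+j_d>(k_1+\dots+k_d)/2.
\]
\end{proposition}

\begin{proof}
The polynomial
\[
P\coloneqq\sum_{j_1,\dots,j_d\ge0}(N^{j_1}D_1\cdots N^{j_d}D_d)\binom{x_1}{j_1}\cdots\binom{x_d}{j_d}
\]
takes the value $(f^{m_1})^*D_1\cdots(f^{m_d})^*D_d$ at $m\in\bZ^d$, so it is translation invariant.
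It has degree at most $k_i$ in $x_i$.
The proof of Proposition~\ref{prop:half}, with $(s-u_i)^{k_i}$ in place of $(s-u_i)^k$, shows that $P=0$ or $\deg P\le\frac12\sum_i k_i$.
The products of binomial coefficients have distinct monomials as their top homogeneous parts.
Hence those of degree greater than $\frac12\sum_ik_i$ occur in $P$ with coefficient zero.
\end{proof}

\begin{remark}
The top homogeneous part of $\Phi_{g,L}$ is nonzero and nonnegative on $\bZ^d$, so its degree is even.
This is the parity phenomenon found in \cite{LOZ}; see also \cite{HJ26a}.
The proof of Theorem~\ref{thm:plov} therefore gives
\[
\plov(f)\le d+2\lfloor kd/4\rfloor.
\]
This covers the improvements listed in \cite[Proposition~5.4]{HJ24}, since $kd/2$ is odd in each of those cases.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:plov} uses only that the intersection form is multilinear, invariant under $f^*$, and positive on an invariant convex cone containing $H$.
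So it applies without change to compact K\"ahler manifolds, with $H^{1,1}(X,\bR)$ and a K\"ahler class in the roles of $\N^1(X)_\bR$ and $H$.
\end{remark}

\begin{example}
Let $k$ be even and suppose that $k/2+1$ divides $d$.
Split the variables into blocks of size $k/2+1$, and let $P$ be the product of $(x_i-x_j)^2$ over all pairs $i<j$ in a common block.
Then $P$ is translation invariant, of degree $k$ in each variable, and of total degree $kd/2$.
So equality holds in Proposition~\ref{prop:half}, and $G$ is the constant $P(u)$.
For these pairs $(k,d)$, equality in Theorem~\ref{thm:plov} is attained on powers of an elliptic curve; see \cite[Example~5.6]{HJ24}.
\end{example}

\end{document}
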